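# A short proof of the dimension theorem for rotated planar difference sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham, Shen and Tran deduced from the Wang–Zahl Kakeya theorem that $\dim_H(gA-B)\ge\min\{\dim_HA+\dim_HB,2\}$ for almost every $g\in O(2)$. We give a much shorter deduction of their full theorem. We discretise the two measures separately, in such a way that every resulting family of tubes satisfies the convex Wolff axiom. The same estimate yields their positive-measure theorem without decoupling or Furstenberg estimates, and lowers its threshold from $1.3027\ldots$ to $1.2928\ldots$.

## 1. Introduction

A compactly supported probability measure $\mu$ on $\mathbb R^2$ is *$\alpha$-Frostman* if $\mu(B(z,r))\le Cr^\alpha$ for all $z$ and $r>0$. Given $\mu,\nu$ and $g\in O(2)$, let $\lambda_g=(g_\#\mu)*\widetilde\nu$ be the image of $\mu\times\nu$ under $(a,b)\mapsto ga-b$.

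**Theorem 1** (Pham–Shen–Tran [PST, Theorem 1.1]).

(a) *Let $\mu,\nu$ be Frostman measures with exponents $\alpha,\beta\in(0,2]$. There is a Borel set $\mathcal G\subset O(2)$ of full Haar measure such that $\lambda_g(S)=0$ for every $g\in\mathcal G$ and every Borel set $S$ with $\dim_HS<\min\{\alpha+\beta,2\}$.*

(b) *If $A,B\subset\mathbb R^2$ are nonempty Borel sets, then for almost every $g\in O(2)$,*
$$\dim_H(gA-B)\ge\min\{\dim_HA+\dim_HB,2\}.$$

**Theorem 2.** *If $\mu,\nu$ are $t$-Frostman with $t>2-1/\sqrt2=1.2928\ldots$, then $\lambda_g$ is absolutely continuous for almost every $g$. Hence $gA-B$ has positive area for almost every $g$ whenever the Borel sets $A,B$ both have dimension greater than $2-1/\sqrt2$.*

### Previous results

Mattila [M] proved the lower bound $\min\{\dim_HA+\frac12\dim_HB,2\}$. He obtained the sharp bound when one dimension is at most $1/2$ or the sum is at most $1$, and positive area when both dimensions exceed $4/3$. Yu [Y] obtained $L^2$ densities for $t>4/3$. Pham, Shen and Tran proved Theorem 1, and proved Theorem 2 for $t>(\sqrt{13}-1)/2=1.3027\ldots$. I know of no other proof of Theorem 1 and no better threshold.

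### What is new

The proof of Theorem 1 in [PST] passes to a weighted family of lines and selects lines independently at random. Making the selection admissible takes a net of test prisms, large-deviation and union bounds, deletion of close pairs, and a separate treatment of small prisms. A measurable selection of extremal covers then finishes the proof.

None of these steps is needed here. We sample the two planar measures instead of the lines, using one shifted arithmetic progression for each. One tetrahedron and one application of Cauchy–Schwarz show that **every** outcome is admissible, with no logarithmic loss. The resulting estimate bounds local dimensions directly. Sections 2 and 3 contain the whole proof.

The threshold in Theorem 2 is new. Its proof, in Sections 4 and 5, reuses the estimate behind Theorem 1. This replaces the wave packets, refined decoupling, two-ends Furstenberg theorem and iterative angular decomposition of [PST, Sections 4–6].

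### The external input

Like [PST], we use the Wang–Zahl theorem [WZ]. It is our only input beyond textbook facts. A *$\delta$-tube* is the $\delta$-neighbourhood of a unit segment in $\mathbb R^3$, and $|\cdot|$ denotes volume.

**Theorem K** (Wang–Zahl, as stated in [GWZ, Theorem 1.1]). *For every $\varepsilon>0$ there is $\kappa_0>0$ such that the following holds for all small $\delta$. Let $\mathbb T$ be a finite set of $\delta$-tubes such that*
$$\sum_{T\in\mathbb T,\ T\subset K}|T|\le\delta^{-\kappa_0}|K|\quad\text{for every convex }K\subset\mathbb R^3.$$
*If measurable subsets $T'\subset T$ satisfy $\sum|T'|\ge\delta^{\kappa_0}\sum|T|$, then $|\bigcup T'|\ge\delta^\varepsilon\sum|T|$.*

We use the factor $\delta^{-\kappa_0}$ in the hypothesis only to absorb a constant.

The reduction to this theorem, with the observation that coplanar lines correspond to a reflection, is from [PST]. The line coordinates are a form of the Elekes–Sharir and Guth–Katz parametrisation [GK].

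Throughout, dyadic cubes are half-open and $\delta$ is a small dyadic number. Constants in $\lesssim$ may depend on fixed exponents and constants, but never on scales.

## 2. Tubes and samples

Identify $\mathbb R^2$ with $\mathbb C$. For $x=(a,b)\in\mathbb C^2$ and $u\in\mathbb R$, put
$$g_u=\frac{1+iu}{1-iu}=e^{2i\arctan u},\qquad v(x)=i(a+b),$$
$$\pi_ux=(1-iu)(g_ua-b)=(a-b)+u\,v(x).$$
Let $I=[0,\frac14]$. The measure $\Lambda_u=(\pi_u)_\#(\mu\times\nu)$ is the image of $\lambda_{g_u}$ under a similarity.

Finitely many arcs $\{g_ug':u\in I\}$ cover $O(2)$, and we may replace $\mu$ by $g'_\#\mu$. Translating the two measures, or dilating both, changes each $\lambda_g$ by a similarity. So we may assume that $\mu,\nu$ live on $[0,1)^2$, and it suffices to prove the measure statements for $\Lambda_u$ and almost every $u\in I$.

We call $u$ the *height* of $(u,z)\in\mathbb R\times\mathbb C=\mathbb R^3$. For $x\in[0,1)^4$, let $T_x$ be the closed $\delta$-tube whose axis starts at $(0,\pi_0x)$ and has direction $(1,v(x))$. Since $|v(x)|<3$, it contains the horizontal disc of radius $\delta$ about $(u,\pi_ux)$ for every $u\in I$.

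In probabilistic statements, $x$ has law $\mu\times\nu$, $u$ is uniform in $I$, and $y$ is uniform in the unit disc, all independently. Put
$$Z_\delta=(u,\pi_ux+\delta y).$$
Given $x$, this point is uniform on a subset of $T_x$ of volume $\pi\delta^2/4$. Hence, for Borel $\Omega\subset\mathbb R^3$,
$$\mathbb P(Z_\delta\in\Omega\mid x)\lesssim\delta^{-2}|T_x\cap\Omega|.\tag{1}$$

**Lemma 3.** *Let $\mathcal P\subset[0,1)^4$ be finite and nonempty, and let $K$ be a convex set containing $T_x$ for all $x\in\mathcal P$. There are $D\ge w\ge\delta$ with $Dw\le48|K|$ such that all $x=(a,b)$ and $x'=(a',b')$ in $\mathcal P$ satisfy*
$$|x-x'|\lesssim D,\qquad \bigl||a-a'|-|b-b'|\bigr|\lesssim w.\tag{2}$$

*Proof.* We may take $K$ to be the convex hull of the tubes, which is compact. Choose a longest horizontal chord of $K$, of length $D\ge\delta$. Then $|\pi_u(x-x')|\le D$ for $u=0$ and $u=\frac14$. This gives the first bound.

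Some point of $K$ differs in height from the chord by at least $\frac18$. The plane through this point and the chord is not horizontal, so it has an equation $f=0$ with
$$f(u,z)=\operatorname{Re}(\bar ez)-c_0-c_1u,\qquad |e|=1.$$
Let $w=\max_K|f|$. Then $w\ge\delta$, because $K$ contains a horizontal disc of radius $\delta$. In the volume-preserving coordinates $(u,\operatorname{Im}(\bar ez),f)$, we see that $K$ contains a tetrahedron of volume at least $\frac16\cdot\frac18\cdot Dw$.

Put $p=\bar e(a-a')$ and $q=\bar e(b-b')$. Subtracting the values of $f$ on the two axes gives
$$|\operatorname{Re}(p-q)-u\operatorname{Im}(p+q)|\le2w\qquad(u=0,\tfrac14).$$
Hence $|p-\bar q|\le18w$, which gives the second bound. Finally, if $w>D$, replace $w$ by $D$. The second bound then follows from the first. ∎

The next lemma is the statistician's systematic sampling, in a space-filling order (see [GCW]).

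**Lemma 4.** *Let $\mu$ be a Borel probability measure on $[0,1)^2$ and let $M\ge1$ be an integer. There is a random sum $\mu^*$ of $M$ unit point masses such that $\mathbb E\mu^*=M\mu$ and, for every outcome,*
$$\mu^*(X)\le M\mu(X)+1$$
*for all dyadic squares $X$ of side at least $\delta$.*

*Proof.* List the dyadic $\delta$-squares in lexicographic order of their dyadic addresses, so that those inside any larger dyadic square are consecutive. Partition $[0,M)$ into consecutive half-open intervals, giving each $\delta$-square $X$ an interval of length $M\mu(X)$.

Let $U$ be uniform in $[0,1)$. For each of $U,U+1,\dots,U+M-1$, take the square whose interval contains that number, and choose a point from the normalised restriction of $\mu$ to that square. A subinterval of length $l$ contains at most $l+1$ of these numbers, and $l$ of them on average. ∎

## 3. Proof of Theorem 1

For Theorem 1, the set $E$ below is the whole cube. General $E$ is used in Section 5.

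**Proposition 5.** *For every $\varepsilon>0$ there is $\kappa>0$ such that the following holds for $C_0\ge1$ and $\delta\le\delta_0(\varepsilon,C_0)$. Let $\mu,\nu$ be Borel probability measures on $[0,1)^2$, let $M,N\ge1$ be integers, and let $E\subset[0,1)^4$ be Borel. Suppose that*
$$(M\mu(X)+1)(N\nu(Y)+1)\le C_0(r/\delta)^2\tag{3}$$
*for every dyadic cube $X\times Y$ of side $r\in[\delta,1]$ that meets $E$. Then every Borel set $\Omega\subset\mathbb R^3$ with $|\Omega|\le\delta^{2+\varepsilon}MN$ satisfies*
$$\mathbb P(x\in E,\ Z_\delta\in\Omega)\lesssim\delta^\kappa.$$
*The implied constant depends only on $C_0$.*

*Proof.* Use Lemma 4 to take independent samples $\mu^*,\nu^*$ of sizes $M,N$. Fix any outcome. Let $\mathcal P$ be the multiset of those among the $MN$ sampled pairs $(a,b)$ that lie in $E$. We claim that
$$\#\{x\in\mathcal P:T_x\subset K\}\lesssim|K|/\delta^2\quad\text{for every convex }K.\tag{4}$$

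Apply Lemma 3 to the pairs being counted, if there are any. We may round $D$ and $w$ down to dyadic numbers in $[\delta,1]$, and (2) still holds. By the first bound in (2), it suffices to count the pairs in one dyadic $D$-cube $X\times Y$.

Let $X_i\times Y_i$ be the distinct dyadic $w$-cubes containing these pairs. By the second bound in (2), each square occurs $O(1)$ times among the $X_i$, and $O(1)$ times among the $Y_i$. Using (3) at scale $w$, then Cauchy–Schwarz, then (3) at scale $D$, we get
$$\sum_i\mu^*(X_i)\nu^*(Y_i)\lesssim\frac w\delta\sum_i\sqrt{\mu^*(X_i)\nu^*(Y_i)}\lesssim\frac w\delta\sqrt{\mu^*(X)\nu^*(Y)}\lesssim\frac{wD}{\delta^2}.$$
This proves (4). Taking $K=T_x$ shows that each tube is repeated $O(1)$ times.

Let $\mathbb T$ be the set of distinct tubes $T_x$ with $x\in\mathcal P$. There are at most $MN$ of them, with common volume $V$, where $\delta^2\le V\lesssim\delta^2$. Take $\kappa_0$ from Theorem K for $\varepsilon/2$, and put $\kappa=\min\{\kappa_0,\varepsilon/2\}$.

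If $\sum_{\mathbb T}|T\cap\Omega|>\delta^\kappa MNV$, then by (4) Theorem K applies with $T'=T\cap\Omega$. It gives
$$|\Omega|\ge\delta^{\varepsilon/2}\sum_{\mathbb T}|T|>\delta^{\varepsilon/2+\kappa}MNV\ge\delta^{2+\varepsilon}MN,$$
a contradiction. So every outcome satisfies
$$\sum_{x\in\mathcal P}|T_x\cap\Omega|\lesssim\delta^{2+\kappa}MN.$$
The expectation of the left side is $MN\int_E|T_x\cap\Omega|\,d(\mu\times\nu)(x)$. Now apply (1). ∎

*Proof of Theorem 1.* (a) Let $s=\min\{\alpha+\beta,2\}$. By lowering the exponents, we may assume $\alpha+\beta=s$. Then (3) holds with $M=\lceil\delta^{-\alpha}\rceil$, $N=\lceil\delta^{-\beta}\rceil$ and $E=[0,1)^4$.

Fix $0<d<s$ and let
$$\Omega=\{(u,z):u\in I,\ \Lambda_u(B(z,2\delta))>\delta^d\}.$$
Since $\int\Lambda_u(B(z,2\delta))\,dz=4\pi\delta^2$, we have $|\Omega|\le\pi\delta^{2-d}$. So Proposition 5 applies with $\varepsilon=(s-d)/2$ for small $\delta$, and
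$$\mathbb P\bigl(\Lambda_u(B(\pi_ux,\delta))>\delta^d\bigr)\le\mathbb P(Z_\delta\in\Omega)\lesssim\delta^\kappa.$$

This is summable over dyadic $\delta$. By Borel–Cantelli and Fubini, all $u$ in one Borel set of full measure have the following property. For every rational $d\in(0,s)$ and $\Lambda_u$-almost every $z$,
$$\Lambda_u(B(z,\delta))\le\delta^d\quad\text{for all sufficiently small dyadic }\delta.$$
Fix such a $u$ and a Borel set $S$ with $\Lambda_u(S)>0$. For each $d$, this bound holds uniformly on a subset of $S$ of positive measure. The mass distribution principle gives $\dim_HS\ge d$. Hence $\dim_HS\ge s$, which proves (a).

(b) If one set has dimension zero, use the fact that $gA-B$ contains an isometric copy of the other. Otherwise, Frostman's lemma gives sequences of Frostman measures on compact subsets of $A$ and $B$, with exponents tending to $\dim_HA$ and $\dim_HB$. For each pair, $\lambda_g$ is carried by a compact subset of $gA-B$. Apply (a) and intersect the countably many sets $\mathcal G$. ∎

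## 4. Heavy lines rarely match

The rest of the paper proves Theorem 2. By lowering $t$, we may assume $2-1/\sqrt2<t<3/2$. The lower bound says that $(t-1)(3-t)>(2-t)^2$. So we can fix $\tau\in(0,\frac1{12})$ such that
$$h:=t-1-6\tau\quad\text{satisfies}\quad h\,\frac{3-t}{2-t}-(2-t)>\tau.\tag{5}$$

Call a planar line *$r$-heavy* for a measure if its open $r$-neighbourhood has mass greater than $r^{2-t+5\tau}$. For $x=(a,b)$, call $(x,u)$ *$r$-bad* if there is a line $\ell$ through the origin such that $a+\ell$ is $r$-heavy for $\mu$ and $b+g_u\ell$ is $r$-heavy for $\nu$. This is an open condition.

The next proof combines a standard $L^2$ count of heavy strips (compare [DOV]) with an idea from [PST, Lemma 5.5]: two small families of arcs rarely meet after a random rotation.

**Lemma 6.** *For small dyadic $r$, the pair $(x,u)$ is $r$-bad with probability $\lesssim r^\tau$.*

*Proof.* Parametrise lines as $\{z:z\cdot e_\theta=p\}$, where $e_\theta=(\cos\theta,\sin\theta)$ and $(\theta,p)\in[0,2\pi)\times\mathbb R$. Put
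$$m_j(\theta,p)=2^j\int e^{-4^j(p-z\cdot e_\theta)^2}d\mu(z),\qquad\Delta_j=m_j-m_{j-1}.$$
Then $m_0\le1$. A strip of width $2^{-j}$ has mass $\lesssim2^{j(1-t)}$, so $m_j\lesssim2^{j(2-t)}$.

The Fourier transform of $\Delta_j$ in $p$, at frequency $k$, is
$$\chi(2^{-j}k)\,\widehat\mu(ke_\theta),\qquad\text{where }\chi(k)=\sqrt\pi\,(e^{-k^2/4}-e^{-k^2}).$$
A derivative in $p$ or $\theta$ brings a factor $k$. In the second case it also multiplies $\mu$ by coordinate functions. For $|f|\le1$, the Frostman condition gives
$$\int e^{-|\xi|^2/4^{j+1}}|\widehat{f\mu}(\xi)|^2d\xi\lesssim4^j\iint e^{-4^j|z-z'|^2}d\mu(z)\,d\mu(z')\lesssim2^{j(2-t)}.$$
Also $(1+k^4)\chi(k)^2/|k|\lesssim e^{-k^2/4}$. Plancherel's theorem and polar coordinates therefore give
$$\|\partial_\theta^l\partial_p^n\Delta_j\|_2^2\lesssim4^{j(l+n)}2^{j(1-t)}\qquad(l,n\in\{0,1\}).$$

Partition the parameter space into *level-$j$ cells* of size $2\pi2^{-j}\times2^{-j}$. On an interval of length $\gamma$, one has $\sup|F|^2\lesssim\gamma^{-1}\int|F|^2+\gamma\int|F'|^2$. Applying this in each variable gives
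$$\sum_{\text{level-}j\text{ cells}}\ \sup_{\text{cell}}|\Delta_j|^2\lesssim2^{j(3-t)}.\tag{6}$$

Write $r=2^{-J}$ and $H=r^{-h}$. An $r$-heavy line has $m_J\ge e^{-1}r^{-\tau}H>(J+1)H$. For each such line, take the first $j\in\{1,\dots,J\}$ with $m_j>(j+1)H$, and *mark* its level-$j$ cell. At this line, $\Delta_j>H$ and $m_{j-1}\le JH$. Consequently:

- By (6), at most $O(2^{j(3-t)}H^{-2})$ level-$j$ cells are marked.
- Since $m_j\lesssim2^{j(2-t)}$, none is marked unless $2^{-j}\lesssim H^{-1/(2-t)}$.
- Inside the unit square, all lines of a marked cell lie within $O(2^{-j})$ of a line that marked it. That neighbourhood has mass $\lesssim2^{-j}m_{j-1}\le2^{-j}JH$.

So the expected number of marked level-$j$ cells containing a line through $a$ is $\lesssim J2^{j(2-t)}/H$. Make the same construction for $\nu$ and $b$.

If $(x,u)$ is bad, there are such cells for $a$ and $b$, of levels $j$ and $j'$, and $g_u$ carries a direction of the first to a direction of the second. For two given cells, this last event has probability $\lesssim2^{-\min\{j,j'\}}$. By independence, a pair of levels $j\le j'$ contributes at most a constant times
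$$J^2H^{-2}\,2^{-j(t-1)}\,2^{j'(2-t)}\lesssim J^2H^{-(3-t)/(2-t)}\,r^{t-2}.$$
The case $j'\le j$ is symmetric. Sum over the $J^2$ pairs of levels and use (5). ∎

## 5. Proof of Theorem 2

Let $P_R$, for dyadic $R$, be the usual real radial Littlewood–Paley projections onto $R/2\le|\xi|\le2R$ in the plane. We show that, for some $c>0$ and all large $R$,
$$\mathbb E\,\|P_R\Lambda_u\|_1\lesssim R^{-c}.\tag{7}$$
The Littlewood–Paley series of $\Lambda_u$ then converges in $L^1$ for almost every $u$, so $\Lambda_u$ is absolutely continuous. The statement about sets follows from Frostman's lemma.

Put $\phi(u,\cdot)=P_R\operatorname{sgn}(P_R\Lambda_u)$. Then $|\phi|\lesssim1$, $|\nabla_z\phi|\lesssim R$, and the left side of (7) equals $\mathbb E\,\phi(u,\pi_ux)$.

We will show that short averages of $\phi$ along the tubes are small outside a set of small volume, and that the tubes rarely visit this set. The orthogonality in Step 3 is in the spirit of the high–low method [GSW].

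Let $\sigma$ be dyadic with $\sigma\le R^{-1/20}<2\sigma$, and put $\delta=\sigma^{60}$ and $\eta=\mu\times\nu$.

**Step 1: choosing a scale.** Let $Q_r(x)$ be the dyadic $r$-cube containing $x$. Discard all $x$ with $\eta(Q_\sigma(x))<\sigma^5$. Their total mass is at most $\sigma$.

For each remaining $x$, let $\rho(x)$ be the largest dyadic $r\le\sigma$ that maximises $\eta(Q_r(x))/r^2$. This ratio is $O(r^{2t-2})$, hence at most $r^{1/2}$ when $R$ is large. So the maximum exists, and it lies between $\sigma^3$ and $\rho(x)^{1/2}$. It follows that
$$\sigma^6\le\rho(x)\le\sigma,\qquad\eta(Q_{\rho(x)}(x))\ge\sigma^{15}=\delta^{1/4}.$$
There are $O(\log R)$ possible values of $\rho(x)$. Fix one, $\rho$, and let $E=\{x:\rho(x)=\rho\}$. It suffices to bound $|\mathbb E[1_E(x)\phi(u,\pi_ux)]|$ by a fixed negative power of $R$.

From now on, $Q$ denotes a dyadic $\rho$-cube in $[0,1)^4$. Suppose $Q$ meets $E$. Write the normalised restriction of $\eta$ to $Q$ as $\mu_Q\times\nu_Q$, and put $M=N=\rho/\delta$. If a dyadic cube $X\times Y$ of side $r\ge\delta$ meets $E\cap Q$, then
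$$MN\mu_Q(X)\nu_Q(Y)\le(r/\delta)^2.$$
This holds by maximality when $r\le\rho$, and trivially when $r\ge\rho$. Also, since $t>5/4$,
$$M\mu_Q(X)+N\nu_Q(Y)\lesssim\delta^{-5/4}r^t\le(r/\delta)^2.$$
So (3) holds for $\mu_Q,\nu_Q$ and $E\cap Q$, with a uniform constant. Since $\rho^\tau\le\delta^{\tau/60}$, Proposition 5 with $\varepsilon=\tau/60$ gives
$$\mathbb P(x\in E\cap Q,\ Z_\delta\in\Omega)\lesssim\delta^\kappa\eta(Q)\quad\text{whenever }|\Omega|\le\rho^{2+\tau}.\tag{8}$$

**Step 2: the directions through a cube avoid strips.** Let $W$ denote a dyadic $\rho$-cube in $\mathbb R^3$, and let $C_1$ be a large absolute power of $2$. Write $Q\sim W$ if $W$ contains a point $(u,\pi_ux+\delta y)$ for which $x\in Q$, $u\in I$, $|y|\le1$, and $(x,u)$ is not $C_1\rho$-bad. Let $v_Q$ be the value of $v$ at the centre of $Q$.

We claim that for every $W$ and every strip $\Sigma\subset\mathbb C$ of width $\rho$,
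$$\sum_{Q\sim W,\ v_Q\in\Sigma}\eta(Q)\lesssim\rho^{2+5\tau}.\tag{9}$$

Fix one cube in the sum, and a pair $(x_0,u)$ witnessing its relation to $W$, where $x_0=(a_0,b_0)$. If $x=(a,b)$ lies in any cube in the sum, then $|\pi_u(x-x_0)|\lesssim\rho$. Therefore
$$b-b_0=g_u(a-a_0)+O(\rho),\qquad v(x)-v(x_0)=i(1+g_u)(a-a_0)+O(\rho).$$
Both $v(x)$ and $v(x_0)$ lie within $O(\rho)$ of $\Sigma$, and $|1+g_u|\ge1$. So there is a line $\ell$ through the origin, depending only on $\Sigma$ and $u$, such that $a$ is within $C_1\rho$ of $a_0+\ell$ and $b$ is within $C_1\rho$ of $b_0+g_u\ell$.

One of these two lines is not $C_1\rho$-heavy. By symmetry, suppose it is the first. Each square $X$ occurs in $O(1)$ of the cubes $X\times Y$ in the sum, and $\nu(Y)\lesssim\rho^t$. So the sum is $\lesssim\rho^t\rho^{2-t+5\tau}$, which proves (9).

**Step 3: short averages are usually small.** Put $L=\rho^{\tau-1}/R$, and note that $L\lesssim\sigma^{14}\le\rho^2$. Define
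$$\mathcal A_vf(u,z)=\frac1L\int_0^Lf(u+s,z+sv)\,ds.$$

Fix a Schwartz function on $\mathbb R^3$ that is at least $1$ on the unit cube and has compactly supported Fourier transform. Let $\psi_W$ be its translate and dilate adapted to $W$, and put $\phi_W=\psi_W\phi$. Then $\|\phi_W\|_2^2\lesssim\rho^3$. Since $\rho^{-1}=o(R)$, the transform $\widehat{\phi_W}(\omega,\xi)$ is supported in $|\xi|\ge R/4$. Since $|\nabla\psi_W|\lesssim1/\rho$ and $L\lesssim\rho^2$,
$$|\mathcal A_{v_Q}\phi|\le|\mathcal A_{v_Q}\phi_W|+O(\rho)\quad\text{on }W.\tag{10}$$

The Fourier multiplier of $\mathcal A_v$ is $O\bigl((1+L|\omega+\xi\cdot v|)^{-1}\bigr)$. For fixed $(\omega,\xi)$ with $|\xi|\ge R/4$, cut the $v$-plane into strips of width $\rho$ parallel to the line $\omega+\xi\cdot v=0$. On the $n$th strip from this line, the multiplier is $O((1+n\rho^\tau)^{-1})$. By (9) and Plancherel's theorem,
$$\sum_{Q\sim W}\eta(Q)\|\mathcal A_{v_Q}\phi_W\|_2^2\lesssim\rho^3\rho^{2+5\tau}\sum_{n\ge0}(1+n\rho^\tau)^{-2}\lesssim\rho^{5+4\tau}.$$

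Let $\Omega_Q$ be the set of points of $\bigcup_{W:\,Q\sim W}W$ at which $|\mathcal A_{v_Q}\phi|>\rho^\tau$. Only $O(\rho^{-3})$ cubes $W$ occur. So (10) and Chebyshev's inequality give
$$\sum_Q\eta(Q)|\Omega_Q|\lesssim\rho^{2+2\tau}.$$
The cubes with $|\Omega_Q|>\rho^{2+\tau}$ therefore have total mass $O(\rho^\tau)$. Apply (8) to all the others. Writing $Q=Q_\rho(x)$, we obtain
$$\mathbb P(x\in E,\ Z_\delta\in\Omega_Q)\lesssim\rho^\tau+\delta^\kappa.\tag{11}$$

**Step 4: conclusion.** For fixed $x$, the quantity $\mathcal A_{v(x)}\phi(u,\pi_ux)$ is the average of $\phi(u+s,\pi_{u+s}x)$ over $0\le s\le L$. Replacing $\phi$ by $\mathcal A_{v(x)}\phi$ therefore changes the integral over $u\in I$ by $O(L)$. Next, replacing $v(x)$ by $v_Q$ and $(u,\pi_ux)$ by $Z_\delta$ costs $O(RL\rho+R\delta)=O(\rho^\tau)$. Hence
$$\bigl|\mathbb E[1_E(x)\phi(u,\pi_ux)]\bigr|\le\mathbb E\bigl[1_E(x)\,|\mathcal A_{v_Q}\phi(Z_\delta)|\bigr]+O(\rho^\tau).$$

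The integrand on the right is bounded. It is at most $\rho^\tau$ unless $(x,u)$ is $C_1\rho$-bad or $Z_\delta\in\Omega_Q$. By Lemma 6 and (11), the right side is
$$\lesssim\rho^\tau+\delta^\kappa\le R^{-\tau/20}+R^{-3\kappa}.$$
This proves (7), and with it Theorem 2. ∎
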